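\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\operatorname{val}}

\title{Bernstein Certificates from Finitely Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomials have nonnegative Bernstein coefficients on some triangulation of a given polytope.
Strictly positive polynomials always do, and Sloth gave a nonnegative quartic that does not.
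Our criterion is a sign condition on the coefficients that are maximal in the majorization order.
It is decidable, and it does not depend on the degree of the Bernstein basis.
We then prove that every nonnegative cubic has such a triangulation, and that on a simplex the number of pieces can be bounded in terms of the dimension alone.
It follows that all nonnegative polynomials of degree at most $D$ in $d$ variables can be certified by subdivision exactly when $d=1$ or $D\le 3$.
We also show that termination of the standard bisection algorithm on a box is decidable.
\end{abstract}

\section{Introduction}

Bernstein showed in~\cite{Ber15} that a polynomial which is positive on an interval is a sum of products of affine functions that are nonnegative there.
Such an expression proves an inequality with no further argument.
On a simplex, the natural affine functions are the barycentric coordinates, and the coefficients of a polynomial in these coordinates are, up to positive factors, its \emph{Bernstein coefficients}.
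When one of them is negative, we can cut the simplex into pieces and try again.
For example, $x^2-xy+y^2$ has a negative coefficient on the left-hand triangle of Figure~\ref{fig:two}.
After one cut along the diagonal, we can write
\[
x^2-xy+y^2=(x-y)^2+(x-y)y+y^2
\]
on the piece where $x\ge y$, and symmetrically on the other piece.
We call a triangulation on which all Bernstein coefficients are nonnegative a \emph{certificate}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw (0,0)--(1,0)--(0,1)--cycle;
\draw[thick] (0,0)--(.5,.5);
\fill (0,0) circle (.02);
\node at (.5,-.17) {$x^2-xy+y^2$};
\begin{scope}[xshift=2cm]
\draw (0,0)--(1,0)--(0,1)--cycle;
\draw[dashed,domain=0:.618] plot (\x,{\x*\x});
\fill (0,0) circle (.02);
\node at (.5,-.17) {$x^4-x^2y+y^2$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:two} Two nonnegative polynomials that vanish only at the origin. One cut certifies the first. The second has no certificate: on the dashed parabola its negative term is as large as each of the other two.}
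\end{figure}

Certificates of this kind are used in theorem provers~\cite{MN13}, in tests for copositivity~\cite{BD08}, and in global optimization~\cite{Ler12,ADHS26}.
If a polynomial is strictly positive, then every sufficiently fine triangulation is a certificate.
But a sharp inequality has cases of equality, and an exact lower bound is attained, so polynomials with zeros cannot be avoided.
For P\'olya's certificates, which raise the degree instead of subdividing, the polynomials with zeros that can be certified were characterized by Castle, Powers and Reznick~\cite{CPR11}.
The corresponding problem for subdivision has remained open:
\begin{quote}
\emph{Which nonnegative polynomials can be certified by subdivision?}
\end{quote}
Sloth~\cite{Slo17} showed that not all can, by giving a quartic in two variables that has no certificate.
Xu and Yao~\cite{XY11} gave a necessary condition for a family of fixed subdivision schemes, and asked for a necessary and sufficient one.
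To our knowledge, no characterization was known for arbitrary triangulations, and the case of cubics was undecided.

We solve the problem for arbitrary triangulations.
Order the vertices of a simplex, and think of each barycentric coordinate as much larger than the next.
Some monomials are then dominated by others, whatever the precise sizes of the coordinates.
The condition of Xu and Yao says that the undominated monomials have positive coefficients.
We show that a certificate exists exactly when this holds on \emph{every} ordered simplex in the domain.

For cubics, nonnegativity alone forces this condition, and more is true.
The usual estimates for the size of a certificate grow without bound as the minimum of the polynomial tends to zero.
We show that for cubics a bounded number of cuts always suffices, provided that they are placed well.
The proof moves the problem to a field with infinitesimals, where a failure of all finite sets of cuts is witnessed by a single negative term.

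Our results are arranged as follows.
\begin{itemize}
\item In Sections~\ref{sec:leading}--\ref{sec:complete}, we characterize the polynomials that have a certificate (Theorem~\ref{thm:main}). The property is decidable, and combining subdivision with products of higher degree does not certify any further polynomials.
\item In Section~\ref{sec:cubics}, we prove that every nonnegative cubic has a certificate of bounded size (Theorem~\ref{thm:cubic}). This determines all dimensions and degrees in which subdivision is a complete method (Corollary~\ref{cor:class}).
\item In Section~\ref{sec:bisection}, we characterize and decide termination for one fixed scheme, the bisection of boxes (Theorem~\ref{thm:bisect}). We do not settle termination for the particular schemes of~\cite{XY11}.
\end{itemize}

\section{Bernstein Coefficients and Certificates}
\label{sec:prelim}

Fix $d,D\ge1$, and put $n=d+1$ and $[n]=\{1,\dots,n\}$.
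All polytopes and simplices in $\R^d$ are convex and $d$-dimensional.
We identify $x\in\R^d$ with $(1,x)\in\R^n$.
Affine functions on $\R^d$ then become linear forms on $\R^n$, and we write $e$ for the form that corresponds to the constant $1$.
The cone in $\R^n$ generated by a polytope $P$ is denoted $C_P$.

\paragraph*{Polar forms}
Let $p$ be a real polynomial on $\R^d$ of degree at most $D$, and let $f$ be the form of degree $D$ on $\R^n$ that agrees with $p$ on $\R^d$.
The \emph{polar form} of $f$ is the symmetric multilinear function $F$ of $D$ vectors with $F(x,\dots,x)=f(x)$.
Given a basis $v_1,\dots,v_n$ of $\R^n$ and a tuple $\alpha\in[n]^D$, put
\[
c_\alpha=F(v_{\alpha_1},\dots,v_{\alpha_D}).
\]
If $x^\nu=\sum_i t^\nu_iv_i$ for $\nu=1,\dots,D$, then
\begin{equation}\label{eq:polar}
F(x^1,\dots,x^D)=\sum_{\alpha\in[n]^D}c_\alpha\,t^1_{\alpha_1}\cdots t^D_{\alpha_D}.
\end{equation}
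In particular, the coefficient of the monomial $t_{\alpha_1}\cdots t_{\alpha_D}$ in $f(\sum_it_iv_i)$ is $c_\alpha$ times a multinomial coefficient.
When the $v_i$ are the vertices of a simplex, the $t_i$ are its barycentric coordinates, and the $c_\alpha$ are the \emph{Bernstein coefficients} of $p$ of degree $D$ on that simplex~\cite{Ram89}.

\begin{defi}
A \emph{certificate of degree $D$} for $p$ on a polytope $P$ is a finite triangulation of $P$ such that all Bernstein coefficients of $p$ of degree $D$ on all of its simplices are nonnegative.
\end{defi}

\paragraph*{Cuts}
It is easier to work with the cutting hyperplanes than with the pieces.
The next definition makes sense over any ordered field.

\begin{defi}
Let $L$ be a finite set of nonzero linear forms.
Points $x^1,\dots,x^D$ are \emph{$L$-inseparable} if each $\ell\in L$ has the same nonzero sign at all of them.
We call $L$ a \emph{certifying set} for $f$ on a cone $C$ if $F(x^1,\dots,x^D)\ge0$ for all $L$-inseparable $x^1,\dots,x^D\in C$.
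\end{defi}

\begin{lem}\label{lem:cuts}
The polynomial $p$ has a certificate of degree $D$ on $P$ if and only if $f$ has a certifying set on $C_P$.
If $P$ has $m$ facets and there is a certifying set of size $N$, then there is a certificate with at most $2^N(N+m)^d$ simplices.
\end{lem}

\begin{proof}
Given a certificate, let $L$ consist of the barycentric coordinates of all of its simplices.
Points of $C_P$ that are $L$-inseparable lie in the cone over a single simplex, so~\eqref{eq:polar} is a sum of nonnegative terms.

Conversely, the hyperplanes of a certifying set $L$ cut $P$ into a complex of at most $2^N$ polytopes, each with at most $N+m$ facets.
Interior points of one piece are $L$-inseparable.
By continuity, $F$ is nonnegative on all $D$-tuples of points from one piece.
The barycentric subdivision of the complex is therefore a certificate.
It has one simplex for each complete flag of faces of a piece, and a piece has at most $(N+m)^d$ such flags.
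\end{proof}

For fixed $n$, $D$ and $N$, the existence of a certifying set of size at most $N$ is a first-order property of the coefficients of $f$ and of the inequalities defining $C$.
We will use the compactness theorem of first-order logic, together with Tarski's results on real closed fields: their theory is decidable, and a first-order statement with parameters in one real closed field keeps its truth value in every real closed extension.
See~\cite{BPR06} for the latter.

\section{Leading Monomials}
\label{sec:leading}

Let $t^a$ and $t^b$ be monomials of the same degree in $t_1,\dots,t_n$.
We say that $t^a$ \emph{majorizes} $t^b$ if
\[
a_1+\dots+a_k\ge b_1+\dots+b_k\qquad\text{for all }k.
\]
This is a partial order, and it is preserved by multiplying or dividing both monomials by the same monomial.
If $\alpha$ and $\beta$ are nondecreasing tuples, then $t_{\alpha_1}\cdots t_{\alpha_D}$ majorizes $t_{\beta_1}\cdots t_{\beta_D}$ exactly when $\alpha_\nu\le\beta_\nu$ for all $\nu$.

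\begin{defi}
A monomial is \emph{leading} in a form if it occurs with nonzero coefficient and is not majorized by any other monomial that occurs.
A form $f$ is \emph{leading-positive} in an ordered basis $v_1,\dots,v_n$ if all leading monomials of $f(\sum_it_iv_i)$ have positive coefficients.
\end{defi}

Multiplying the $v_i$ by positive scalars does not affect this property.
So for our purposes an ordered basis contained in $C_P$ is the same as a simplex in $P$ with ordered vertices.

\begin{defi}
The polynomial $p$ has a \emph{piecewise Handelman representation} on $P$ if $P$ is a finite union of polytopes $Q$ such that, for each $Q$, the polynomial $p$ is a sum of products of affine functions that are nonnegative on $Q$.
The number of factors is not restricted.
\end{defi}

A certificate of any degree gives such a representation.
The following extends the necessary condition of Xu and Yao~\cite[Theorem~2]{XY11} to this more general notion.

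\begin{prop}\label{prop:necessary}
If $p$ has a piecewise Handelman representation on $P$, then $f$ is leading-positive in every ordered basis contained in $C_P$.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of a simplex in $P$, so that $e=t_1+\dots+t_n$.
The point $v_1+\varepsilon v_2+\dots+\varepsilon^{n-1}v_n$ lies in $C_P$ for all $\varepsilon>0$.
One of the finitely many cones $C_Q$ therefore contains it for arbitrarily small $\varepsilon$.
Hence, if $\sum_i\ell_it_i$ is a nonzero linear form that is nonnegative on $C_Q$, then its first nonzero coefficient is positive.

Take the representation of $p$ on $Q$, and pad its products with factors $e$ until all have the same number $D+m$ of factors, where $m\ge0$.
This writes $e^mf$ as a sum of products of nonzero linear forms, each with positive first nonzero coefficient.
In each product, multiplying the first nonzero terms of the factors gives a monomial that has positive coefficient and majorizes all other monomials of that product.
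Call it the \emph{top} of the product.

Let $\mu$ be a leading monomial of $e^mf$.
It is majorized by some top, and so by a top $\mu'$ that is maximal among all tops.
Every product in which $\mu'$ occurs has $\mu'$ as its top.
Thus $\mu'$ has positive coefficient in $e^mf$, and $\mu=\mu'$ because $\mu$ is leading.
So $e^mf$ is leading-positive.

Finally, let $t^a$ be leading in $f$.
Each term in the expansion of $e^mf$ has a monomial $t^gt^b$, where $t^g$ has degree $m$ and $t^b$ occurs in $f$.
If this monomial majorizes $t_1^mt^a$, then so does $t_1^mt^b$.
This forces $b=a$, and then $t^g=t_1^m$.
It follows that $t_1^mt^a$ is leading in $e^mf$, with the coefficient that $t^a$ has in $f$.
That coefficient is therefore positive.
\end{proof}

\begin{exa}\label{ex:quartic}
Let $d\ge2$, let $x,y$ be the first two coordinates, and consider
\[
q=x^4-x^2y+y^2=\bigl(y-\tfrac12x^2\bigr)^2+\tfrac34x^4 .
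\]
Order the vertices of the standard simplex so that the origin comes first, $x=t_2$ and $y=t_3$.
The form of $q$ is $t_2^4-e\,t_2^2t_3+e^2t_3^2$.
A monomial $t^a$ that majorizes $t_1t_2^2t_3$ has $a_1\ge1$ and $a_1+a_2\ge3$.
The only such monomial in the form is $t_1t_2^2t_3$ itself, and its coefficient is $-1$.
So $q$ has no certificate, of any degree, on any polytope containing the standard simplex.
This is a shorter example of the phenomenon found by Sloth~\cite{Slo17}.
\end{exa}

\section{Witnesses from Hahn Series}
\label{sec:hahn}

We now look at what happens when there is no certifying set.
For the characterization we only need forms over $\R$, but the bound for cubics needs larger fields, so we treat both at once.

\paragraph*{Hahn fields}
Let $\Gamma$ be a divisible ordered abelian group.
The \emph{Hahn field} $H=\R((\Gamma))$ consists of the formal series $\sum_{g\in\Gamma}r_g\tau^g$ with real coefficients and well-ordered support.
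A nonzero series has the sign of its first nonzero coefficient.
For $\Gamma=0$ we get $H=\R$.
We need two classical facts.

\begin{thm}[see \cite{Kap42,Pri83}]\label{thm:hahn}
For divisible $\Gamma$, the ordered field $\R((\Gamma))$ is real closed.
Every real closed field embeds as an ordered field into one of this form.
\end{thm}

Let $H^*$ be a real closed extension of $H$.
Write $a\ll b$ if $m|a|<|b|$ for all $m\in\N$.
The natural valuation of $H^*$ satisfies $\val a>\val b$ if and only if $a\ll b$.
On $H$ it is the least exponent of a series, so $\Gamma$ is a subgroup of its value group.
An element of valuation $0$ differs from a nonzero real number by an infinitesimal.

\begin{defi}
Nonzero elements $s_1,\dots,s_k\in H^*$ are \emph{separated} if their valuations lie in distinct cosets of $\Gamma$.
Equivalently, for $i\ne j$ and nonzero $\gamma\in H$, either $\gamma s_i\ll s_j$ or $s_j\ll\gamma s_i$.
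\end{defi}

In a nontrivial $H$-linear combination of separated elements, one term is infinitely larger than all the others.
The next lemma is known (compare Baur~\cite{Bau82}), and we include its short proof.

\begin{lem}\label{lem:separated}
Every finite-dimensional $H$-subspace of $H^*$ has a separated basis.
\end{lem}

\begin{proof}
Let $U$ be spanned by separated elements $s_1,\dots,s_k$, and let $y\notin U$.
It suffices to find $u^*\in U$ such that $s_1,\dots,s_k,y-u^*$ are separated.

For $u=\sum_i\gamma_is_i\in U$, we have $\val u=\min_i(\val\gamma_i+\val s_i)$.
Put
\[
r(u)=\val(y-u),\qquad I_i(u)=\{g\in\Gamma\mid g+\val s_i<r(u)\}.
\]
Each $I_i(u)$ is an initial segment of $\Gamma$.
If $u'=\sum_i\gamma_i's_i$ and $r(u)\le r(u')$, then $\val(u-u')\ge r(u)$.
This says that $\gamma_i$ and $\gamma_i'$ have the same coefficients on $I_i(u)$.
So there is a series $\gamma_i^*$ that agrees with $\gamma_i$ on $I_i(u)$ for every $u\in U$, and has coefficient zero at all remaining exponents.
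Its support is well-ordered, since each element of the support lies in an initial segment on which $\gamma_i^*$ agrees with a Hahn series.

Let $u^*=\sum_i\gamma_i^*s_i$.
For all $u\in U$ we have $\val(u^*-u)\ge r(u)$, and hence $r(u^*)\ge r(u)$.
Suppose that $r(u^*)=\val(\gamma s_i)$ for some $i$ and some $\gamma\in H$.
Then $(y-u^*)/(\gamma s_i)$ differs from a real number $\rho$ by an infinitesimal, and $r(u^*+\rho\gamma s_i)>r(u^*)$.
This is impossible, so $\val(y-u^*)$ lies in a new coset of $\Gamma$.
\end{proof}

\paragraph*{Adapted bases}
For the rest of this section, let $C\subseteq H^n$ be a cone given by inequalities $\ell\ge0$, where $\ell$ ranges over a finite set $\Lambda$ of nonzero linear forms over $H$.
Write $C^*$ for the cone in $(H^*)^n$ given by the same inequalities.

\begin{lem}\label{lem:adapted}
Let $x\in C^*$, and suppose that no nonzero linear form over $H$ vanishes at $x$.
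Then $H^n$ has a basis $v_1,\dots,v_n\in C$ in which the coordinates of $x$ are positive and separated.
\end{lem}

\begin{proof}
The $n$ entries of $x$ are linearly independent over $H$.
By Lemma~\ref{lem:separated}, their span has a separated basis $s_1,\dots,s_n$, which we may take to be positive.
So $x=\sum_as_au_a$ for some basis $u_1,\dots,u_n$ of $H^n$.
It remains to move this basis into $C$.

We build a finite weighted directed graph on $[n]$.
For $\ell\in\Lambda$, let $a=a(\ell)$ be the index of the dominant term of $\ell(x)=\sum_a\ell(u_a)s_a$.
Since $\ell(x)>0$, we have $\ell(u_a)>0$.
For each $c\ne a$, draw an arc from $a$ to $c$ of weight $n|\ell(u_c)|/\ell(u_a)$.
The weight of a path is the product of the weights of its arcs, and the empty path has weight $1$.
A nonempty path from $a$ to $b$ of weight $w$ satisfies $ws_b\ll s_a$.
In particular, every cycle has weight less than $1$.
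So there is a largest weight $\gamma_{ab}\in H$ of a path from $a$ to $b$, where $\gamma_{ab}=0$ if there is no path.
We have $\gamma_{bb}=1$, and $\gamma_{ab}s_b\ll s_a$ for $a\neq b$.

Put $v_b=\sum_a\gamma_{ab}u_a$.
Let $\ell\in\Lambda$ and $a=a(\ell)$.
Prefixing a path with an arc from $a$ to $c$ shows that $|\ell(u_c)|\gamma_{cb}\le\frac1n\ell(u_a)\gamma_{ab}$ for $c\ne a$.
Therefore
\[
\ell(v_b)=\ell(u_a)\gamma_{ab}+\sum_{c\ne a}\ell(u_c)\gamma_{cb}\ge0,
\]
and $v_b\in C$.

The matrix $E=(\gamma_{ab}s_b/s_a)_{a,b}$ differs from the identity by infinitesimals.
So it is invertible, and its inverse also differs from the identity by infinitesimals.
Since $\det(\gamma_{ab})=\det E$, the $v_b$ form a basis.
The coordinates $t_b$ of $x$ in this basis satisfy $E\,(t_b/s_b)_b=(1,\dots,1)$.
Hence each $t_b/s_b-1$ is infinitesimal, and the $t_b$ are positive and separated.
\end{proof}

\begin{prop}\label{prop:witness}
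Let $f$ be a form of degree $D$ over $H$ that has no certifying set on $C$.
Then there are a real closed extension $H^*$ of $H$, a basis $v_1,\dots,v_n\in C$ of $H^n$, vectors $t^1,\dots,t^D\in(H^*)^n$ with positive entries, and a tuple $\alpha\in[n]^D$ with the following properties.
\begin{enumerate}
\item[(a)] For $i\ne j$ and positive $\gamma\in H$, either $\gamma t^\nu_i\ll t^\nu_j$ for all $\nu$, or $t^\nu_j\ll\gamma t^\nu_i$ for all $\nu$.
\item[(b)] We have $c_\alpha<0$. Moreover, the quantities $T_\beta=|c_\beta|\,t^1_{\beta_1}\cdots t^D_{\beta_D}$ satisfy $T_\beta\le n^DT_\alpha$ for all $\beta\in[n]^D$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following conditions on points $x^1,\dots,x^D$: they satisfy the inequalities defining $C$, we have $F(x^1,\dots,x^D)<0$, and each nonzero linear form over $H$ has the same nonzero sign at all of them.
Since there is no certifying set, any finite number of these conditions can be satisfied in $H$.
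By compactness, all of them can be satisfied in an elementary extension $H^*$.

Apply Lemma~\ref{lem:adapted} to $x^1$, and let $t^\nu$ be the coordinate vector of $x^\nu$ in the resulting basis.
The entries of $t^1$ are positive and separated.
Positivity and the two alternatives in (a) are determined by the signs of the linear forms $t_i$, $t_j-m\gamma t_i$ and $\gamma t_i-mt_j$, for $m\in\N$.
They therefore pass from $t^1$ to every $t^\nu$.

The sum~\eqref{eq:polar} is negative.
Let $\alpha$ index a negative term of largest absolute value.
The absolute values of the negative terms add up to at most $n^DT_\alpha$, and the positive terms add up to less than that.
This gives (b).
\end{proof}

Since $F$ is symmetric, we may permute the vectors $t^1,\dots,t^D$ together with the positions of $\alpha$ without affecting (a) or (b).

\section{The Characterization}
\label{sec:complete}

\begin{thm}\label{thm:main}
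Let $p$ be a real polynomial of degree at most $D$, and let $P$ be a polytope.
The following are equivalent.
\begin{enumerate}
\item $p$ has a certificate of degree $D$ on $P$.
\item $p$ has a piecewise Handelman representation on $P$.
\item The form $f$ of $p$ is leading-positive on every simplex in $P$, for every ordering of its vertices.
\end{enumerate}
\end{thm}

\begin{proof}
The expansion of $p$ in barycentric coordinates shows that 1 implies 2, and Proposition~\ref{prop:necessary} shows that 2 implies 3.

Suppose that 1 fails.
By Lemma~\ref{lem:cuts}, we can apply Proposition~\ref{prop:witness} with $H=\R$ and $C=C_P$.
Using (a) with $\gamma=1$, number the basis so that
\[
t^\nu_n\ll\dots\ll t^\nu_2\ll t^\nu_1\qquad\text{for all }\nu.
\]
We may also assume that $\alpha$ is nondecreasing.
Suppose that some other monomial occurring in $f$ majorizes $t_{\alpha_1}\cdots t_{\alpha_D}$, and let $\beta$ be its nondecreasing tuple.
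Then $\beta_\nu\le\alpha_\nu$ for all $\nu$, with at least one strict inequality.
As $c_\alpha$ and $c_\beta$ are nonzero real numbers, this gives $T_\alpha\ll T_\beta$, contrary to (b).
So $t_{\alpha_1}\cdots t_{\alpha_D}$ is a leading monomial with negative coefficient, and 3 fails.
\end{proof}

Condition 2 does not mention $D$.
So if $p$ has a certificate of some degree, then it has one of every degree $D\ge\max(1,\deg p)$.

\begin{cor}\label{cor:decide}
Given $p$ with rational coefficients and $P$ with rational vertices, it is decidable whether $p$ has a certificate on $P$.
If it does, then one with real algebraic vertices can be computed.
\end{cor}

\begin{proof}
Condition 3 is a first-order sentence about the real field, since the $c_\alpha$ are polynomials in the vertices $v_1,\dots,v_n$.
If it holds, test for $N=0,1,2,\dots$ whether there is a certifying set of size at most $N$.
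For the first successful $N$, such sets can be taken to have real algebraic coefficients, and one can be found by enumeration.
Now apply the construction in Lemma~\ref{lem:cuts}.
\end{proof}

The criterion is easy to check at nondegenerate zeros.

\begin{cor}\label{cor:hessian}
Let $p$ be nonnegative on $P$.
Suppose that for every zero $x_0\in P$ and every nonzero $u$ with $x_0+u\in P$, either $\nabla p(x_0)\cdot u>0$ or $u^{\mathsf T}\nabla^2p(x_0)u>0$.
Then $p$ has a certificate on $P$.
\end{cor}

\begin{proof}
We may assume $D\ge2$.
Let $v_1,\dots,v_n$ be the vertices of a simplex in $P$.
If $p(v_1)>0$, then $t_1^D$ is the only leading monomial, and its coefficient is positive.
Otherwise $t_1^D$ does not occur, and for $i\ge2$ the coefficient of $t_1^{D-1}t_i$ is $\nabla p(v_1)\cdot(v_i-v_1)\ge0$.
If this is positive for $i=2$, then $t_1^{D-1}t_2$ is the only leading monomial.
If it is zero for $i=2$, then the coefficient of $t_1^{D-2}t_2^2$ is $\frac12u^{\mathsf T}\nabla^2p(v_1)u>0$, where $u=v_2-v_1$.
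This monomial majorizes all monomials in which the exponent of $t_1$ is at most $D-2$.
In each case condition 3 holds.
\end{proof}

\section{Certificates for Cubics}
\label{sec:cubics}

The obstruction in Example~\ref{ex:quartic} is that $x^2y$ is the geometric mean of $x^4$ and $y^2$, although neither of them majorizes it.
We show next that degree three leaves no room for such an obstruction, even when the coefficients may be infinitesimal.

\begin{prop}\label{prop:cubic}
Let $H$ be a Hahn field, and let $C\subseteq H^n$ be a cone as in Section~\ref{sec:hahn}.
Let $f$ be a form of degree $D$ over $H$ that is nonnegative on $C$.
If $D\le3$ or $n=2$, then $f$ has a certifying set on $C$.
\end{prop}

\begin{proof}
Suppose not, and take the data given by Proposition~\ref{prop:witness}.
The form $f$ is still nonnegative on $C^*$.
Since the basis lies in $C$, the form $g(s)=f(\sum_is_iv_i)$ is nonnegative at every $s\in(H^*)^n$ with nonnegative entries.
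We will find such an $s$ with $g(s)<0$.

We start with an observation about exchanging indices.
Let $i\ne j$, and let $\beta$ be obtained from $\alpha$ by replacing $r\ge1$ entries equal to $j$ with $i$.
Then
\begin{equation}\label{eq:exchange}
|c_\beta|\,(t_i^\nu)^r\ll|c_\alpha|\,(t_j^\nu)^r\qquad\text{for all }\nu.
\end{equation}
This is clear if $c_\beta=0$.
Otherwise, apply (a) with $\gamma=|c_\beta/c_\alpha|^{1/r}$.
If~\eqref{eq:exchange} fails, then $t_j^\nu\ll\gamma t_i^\nu$ for all $\nu$.
Multiplying these relations over the $r$ altered positions gives $T_\alpha\ll T_\beta$, contrary to (b).

\medskip\noindent
\emph{Case 1: $\alpha$ has at most two distinct entries.}
If all entries equal $i$, then $g$ takes the negative value $c_\alpha$ at the $i$th unit vector.
If the entries are $i$ and $j$, let $s_i=t^1_i$ and $s_j=t^1_j$, and let all other entries of $s$ be zero.
Every other monomial of degree $D$ in $s_i,s_j$ arises from that of $\alpha$ by exchanging copies of one index for the other.
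By~\eqref{eq:exchange}, its term in $g(s)$ is infinitely smaller than the negative term of $\alpha$.
So $g(s)<0$.
This case covers $D\le2$ and $n=2$.

\medskip\noindent
\emph{Case 2: $D=3$ and $\alpha$ has three distinct entries.}
Number the basis so that $\alpha=(1,2,3)$, and write $c=-c_{123}>0$.
We use only vectors $s$ with $s_i=0$ for $i>3$.
For these,
\begin{equation}\label{eq:ternary}
g(s)=-6c\,s_1s_2s_3+3\sum_{i\ne k}c_{iik}\,s_i^2s_k+\sum_ic_{iii}\,s_i^3,
\end{equation}
where $i,k$ range over $\{1,2,3\}$.
Let $x,y,z$ be the vectors $t^1,t^2,t^3$, restricted to their first three entries.
By~\eqref{eq:exchange} with $r=1$, each $s\in\{x,y,z\}$ satisfies
\begin{equation}\label{eq:mixed}
m\,|c_{iik}|\,s_i\le c\,s_j\qquad\text{for all $m\in\N$, whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}

Next, $c_{iii}=f(v_i)\ge0$.
By (a), the nonzero ones among the three quantities $c_{iii}^{1/3}s_i$ are totally ordered by $\ll$, and the order is the same for $s=x$, $s=y$ and $s=z$.
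We may permute the indices $1,2,3$ together with the vectors $x,y,z$.
So we may assume that each $s\in\{x,y,z\}$ satisfies
\begin{equation}\label{eq:cubes}
m\,c_{iii}^{1/3}s_i\le c_{111}^{1/3}s_1\qquad\text{for all $m\in\N$ and }i=2,3.
\end{equation}

The families of inequalities~\eqref{eq:mixed} and~\eqref{eq:cubes} are preserved by taking positive linear combinations of vectors.
They are also preserved by multiplying one entry of a vector by a positive integer.
Hence they hold for the vector $s$ defined by
\[
u=\frac{y}{y_1}+\frac{z}{z_1},\qquad s=(u_1,\;2n^2u_2,\;2n^2u_3).
\]
Note that $s_1=2$.
Property (b) for $\beta=(1,1,1)$ says that $c_{111}x_1y_1z_1\le n^3c\,x_1y_2z_3$, and so $c_{111}\le n^3c\,u_2u_3$.
Therefore
\[
c_{111}s_1^3\le8n^3c\,u_2u_3\le8n^4c\,u_2u_3=c\,s_1s_2s_3 .
\]
By~\eqref{eq:cubes}, the last sum in~\eqref{eq:ternary} is at most $3c\,s_1s_2s_3$.
By~\eqref{eq:mixed} with $m=18$, the six mixed terms together contribute at most $c\,s_1s_2s_3$.
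Thus $g(s)\le-2c\,s_1s_2s_3<0$.
\end{proof}

The case $H=\R$ shows that every nonnegative cubic has a certificate.
The general case gives a bound on its size.

\begin{thm}\label{thm:cubic}
Suppose that $D\le3$ or $d=1$.
There is a number $B(d,D)$, computable from $d$ and $D$, such that every real polynomial of degree at most $D$ that is nonnegative on a simplex in $\R^d$ has a certificate of degree $D$ on it with at most $B(d,D)$ simplices.
The same holds on any polytope, with a bound that also depends on its number of facets.
\end{thm}

\begin{proof}
In barycentric coordinates, the cone over a simplex is the nonnegative orthant.
Let $\varphi_N$ be the first-order formula, in the coefficients of a form $f$ of degree $D$, which says that $f$ is nonnegative on the orthant and has no certifying set of size at most $N$ there.
Note that $\varphi_{N+1}$ implies $\varphi_N$.

Suppose that each $\varphi_N$ is satisfied by some real form.
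By compactness, there is a form $f$ over a real closed field that satisfies all of them.
By Theorem~\ref{thm:hahn}, this field embeds in a Hahn field $H$, and $f$ still satisfies every $\varphi_N$ over $H$.
This contradicts Proposition~\ref{prop:cubic}.

So some $\varphi_N$ has no real solution, and the least such $N$ can be found using Tarski's decision procedure.
By Lemma~\ref{lem:cuts}, we may take $B(d,D)=2^N(N+n)^d$.

A polytope with $m$ facets has a triangulation with at most $m^d$ simplices.
Their barycentric coordinates, together with a certifying set for each of them, form a certifying set for the polytope of size at most $m^d(N+n)$.
Apply Lemma~\ref{lem:cuts} once more.
\end{proof}

\begin{cor}\label{cor:class}
Let $P\subseteq\R^d$ be a polytope.
Every polynomial of degree at most $D$ that is nonnegative on $P$ has a certificate on $P$ if and only if $d=1$ or $D\le3$.
\end{cor}

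\begin{proof}
One direction is Theorem~\ref{thm:cubic}.
For the other, choose affine coordinates in which $P$ contains the standard simplex, and use Example~\ref{ex:quartic}.
\end{proof}

\begin{cor}
The minimum of a cubic $p$ on a polytope $P$ equals the least Bernstein coefficient of $p$ on some triangulation of $P$, whose size is bounded in terms of the dimension and the number of facets of $P$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cubic} to $p-\min_Pp$.
Every value of $p$ on a simplex is a convex combination of its Bernstein coefficients there, so the least coefficient cannot exceed the minimum.
\end{proof}

\begin{rem}
For quartics there is no bound on the size of a certificate, even among strictly positive polynomials.
Let $q$ be as in Example~\ref{ex:quartic}, and suppose that $q+1/k$ has a certificate of degree $4$ on the standard simplex with at most $B$ pieces, for every $k$.
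Along a subsequence, the vertices of the pieces converge.
The limiting simplices that are not degenerate still cover the standard simplex, and $q$ has nonnegative Bernstein coefficients on each of them.
This is a piecewise Handelman representation of $q$, which does not exist.
\end{rem}

\section{Bisection}
\label{sec:bisection}

So far we have been free to choose the cuts.
We now consider a scheme in which they are fixed in advance.

Let $p$ have degree at most $D$ in each variable.
On a box, the \emph{tensor Bernstein basis} consists of the products of one univariate Bernstein polynomial of degree $D$ for each coordinate.
A box is \emph{good} if all coefficients of $p$ in this basis are nonnegative.
Every subbox of a good box is good, because the barycentric coordinates of an interval are nonnegative combinations of those of a subinterval.
The \emph{bisection algorithm} starts with $[0,1]^d$ and splits every cube that is not good into its $2^d$ half-size subcubes.

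\paragraph*{Streams and corners}
The cubes of level $m$ are the images of $[0,1]^d$ under the compositions $\sigma_{a_1}\cdots\sigma_{a_m}$ of the contractions $\sigma_a(x)=(x+a)/2$, for $a\in\{0,1\}^d$.
As for any iterated function system~\cite{Hut81}, a stream $(a_1,a_2,\dots)$ determines a nested sequence of cubes that shrinks to a point $\xi$.
By K\"onig's lemma, the algorithm terminates if and only if the sequence of every stream contains a good cube.
The coordinate $\xi_i$ is a dyadic rational exactly when the $i$th digits of the stream are eventually constant.
In that case the cubes eventually have $\xi_i$ as an endpoint and lie on one fixed side of it.

\begin{defi}
A \emph{corner} consists of a set $I\subseteq[d]$ and, for each $i\in I$, a dyadic rational $\xi_i\in[0,1]$ and a sign $\varepsilon_i$ such that $\xi_i+\varepsilon_iz\in[0,1]$ for small $z>0$.
Given a corner, substitute $x_i=\xi_i+\varepsilon_iz_i$ for $i\in I$, write $y$ for the remaining variables, and expand
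\[
p=\sum_{\beta\in\N^I}p_\beta(y)\,z^\beta .
\]
Call $\beta$ \emph{minimal} if it is minimal, in the componentwise order, among the exponents for which $p_\beta$ is not the zero polynomial.
\end{defi}

\begin{thm}\label{thm:bisect}
Bisection terminates on $p$ if and only if, for every corner and every minimal $\beta$, we have $p_\beta(y)>0$ at all $y\in[0,1]^{[d]\setminus I}$ with no dyadic coordinate.
For $p$ with rational coefficients, termination is decidable.
\end{thm}

\begin{proof}
Fix a corner.
Let $Y$ be a box in the variables $y$, and write $b_\lambda(h,Y)$ for the tensor Bernstein coefficients of a polynomial $h$ on $Y$.
On $[0,\delta]$, the $k$th Bernstein coefficient of $z^b$ is $\delta^b\binom kb/\binom Db$.
So the coefficient of $p$ on $Y\times[0,\delta]^I$ with index $(\lambda,\kappa)$ is
\begin{equation}\label{eq:box}
\sum_{\beta\le\kappa}w_{\kappa\beta}\,\delta^{|\beta|}\,b_\lambda(p_\beta,Y),
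\qquad
w_{\kappa\beta}=\prod_{i\in I}\binom{\kappa_i}{\beta_i}\Big/\binom D{\beta_i}>0 .
\end{equation}

Suppose that the algorithm terminates, so that all cubes of sufficiently large level are good.
Let $y$ have no dyadic coordinate.
Some good cube has the form $Y\times[0,\delta]^I$ with $y$ in the interior of $Y$.
For minimal $\beta$, taking $\kappa=\beta$ in~\eqref{eq:box} shows that all $b_\lambda(p_\beta,Y)$ are nonnegative.
They are not all zero, so $p_\beta$ is positive in the interior of $Y$.

Conversely, assume the condition, and take any stream.
It determines a corner and a point $y$ with no dyadic coordinate.
Its cubes eventually have the form $Y_m\times[0,2^{-m}]^I$, where $Y_m$ shrinks to $y$.
Thus $b_\lambda(p_\beta,Y_m)\to p_\beta(y)$ for all $\lambda$ and $\beta$.
Fix $(\lambda,\kappa)$.
If $p_\beta=0$ for all $\beta\le\kappa$, then~\eqref{eq:box} is zero.
Otherwise, the exponents $\beta\le\kappa$ with $p_\beta\ne0$ and least total degree are all minimal, so~\eqref{eq:box} is positive for large $m$.
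There are finitely many indices $(\lambda,\kappa)$, and hence the cubes are eventually good.

To decide termination, run the algorithm, and in parallel search through all corners and minimal exponents for a failure of the condition.
For this we must decide whether a semialgebraic set $X$ defined over $\mathbb Q$, initially $\{y\in[0,1]^{[d]\setminus I}\mid p_\beta(y)\le0\}$, contains a point with no dyadic coordinate.
We use the standard algorithms for semialgebraic sets and their dimension~\cite{BPR06}.

If $X$ is empty, the answer is no.
Otherwise let $k=\dim X$.
For each $j$, only finitely many numbers $r$ satisfy $\dim(X\cap\{y_j=r\})=k$, and they are algebraic and computable.
Remove from $X$ those of these hyperplanes for which $r$ is dyadic, and call the result $X'$.
This does not change the answer.
If $\dim X'<k$, repeat with $X'$.
If $\dim X'=k$, then $X'$ contains a $k$-dimensional cell, which every hyperplane $y_j=r$ with $r$ dyadic meets in a closed nowhere dense subset.
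By the Baire category theorem, the answer is yes.
\end{proof}

\begin{exa}
For $x^2-xy+y^2$ and the corner at the origin, the exponent $(1,1)$ is minimal and its coefficient is negative.
So bisection never terminates on this polynomial, although the single cut in Figure~\ref{fig:two} certifies it.
\end{exa}

\section{Related Work}
\label{sec:related}

\paragraph*{Strictly positive polynomials}
Handelman~\cite{Han88} extended Bernstein's theorem to polytopes.
Bounds on the amount of subdivision needed were given by Boudaoud, Caruso and Roy~\cite{BCR08} in one variable and by Leroy~\cite{Ler12} on simplices.
Ahmadi, Dash, Hua and Stellato~\cite{ADHS26} recently used forms with nonnegative coefficients on a family of simplicial cones to build a converging hierarchy for polynomial optimization.
Products of affine constraints are also the basis of the branch-and-bound method of Sherali and Tuncbilek~\cite{ST92}.
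Theorem~\ref{thm:main} identifies the polynomials for which such products can give an exact bound after finitely many cuts.

\paragraph*{Polynomials with zeros}
The two closest works are those of Sloth and of Xu and Yao.
Sloth~\cite{Slo17} proved that a particular coefficient of his quartic stays negative on some triangle of every triangulation.
The failure of Corollary~\ref{cor:class} in degree four is due to him, and the quadratic in Figure~\ref{fig:two} is taken from his paper.

Xu and Yao~\cite{XY11} studied successive difference substitution, which repeatedly applies a weighted barycentric subdivision (see also~\cite{Yao09}).
They introduced the majorization order into the subject and proved that termination requires leading-positivity for every ordering of the original variables.
The order and the idea behind Proposition~\ref{prop:necessary} are theirs.
What we add is the converse, obtained by imposing the condition on all simplices and allowing all triangulations.
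Their question about their own schemes remains open.

Conditions on extreme monomials also drive the characterization of Castle, Powers and Reznick~\cite{CPR11}.
Second-order hypotheses like the one in Corollary~\ref{cor:hessian} are familiar from other certificates, for example in the work of Nie~\cite{Nie14}.

\paragraph*{Copositivity}
A form that is nonnegative on the orthant is called copositive.
Bundfuss and D\"ur~\cite{BD08} test copositivity of quadratic forms by searching for what we call a certificate.
In this language, Theorem~\ref{thm:cubic} says that every copositive cubic form has a simplicial partition proving its copositivity, including forms on the boundary of the copositive cone.
The univariate and quadratic cases of that theorem are much easier, and we make no claim of novelty for them.

\section{A Question about the Number of Cuts}

The bound in Theorem~\ref{thm:cubic} comes from a compactness argument, and we have no estimate for it.

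\begin{qu}
How many simplices are needed to certify a nonnegative cubic on a $d$-dimensional simplex?
Is there an explicit rule that finds the cuts from the coefficients?
\end{qu}

\begin{exa}
Any such rule has to use irrational numbers.
By the inequality of arithmetic and geometric means, $x^3+2y^3+4-6xy$ is nonnegative on $[0,2]^2$, and its only zero there is $(4^{1/3},2^{1/3})$.
In a certificate, a zero in the relative interior of a face forces all Bernstein coefficients belonging to that face to vanish, so that the polynomial vanishes on the whole face.
An isolated zero must therefore be a vertex.
This cubic has a certificate by Theorem~\ref{thm:cubic}, but it has none with rational vertices.
\end{exa}

\section{Conclusion}

A polynomial can be certified by subdivision exactly when its leading coefficients are positive on every ordered simplex in its domain.
This replaces a search over all triangulations by one first-order condition.
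Up to degree three the condition follows from nonnegativity, and the number of pieces does not depend on the polynomial.
From degree four on, in two or more variables, both statements fail.

Bisection shows that the question of termination can also be answered for a fixed scheme.
We would like to know whether it is decidable for iterated barycentric subdivision.
There the pieces change shape from one level to the next, and the argument of Section~\ref{sec:bisection} does not apply.

\end{document}
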